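\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}

\title[$4$-dependent partial colorings of trees]{Symmetric $4$-Dependent Partial Colorings of Regular Trees with $d/\log d$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant $1$-dependent independent set in the $d$-regular tree has
density at most $(1+o(1))/(ed)$. Holroyd and Liggett used this obstruction to
bound the number of colors in a $1$-dependent coloring. We show that it is
special to range $1$. We construct an invariant $4$-dependent process,
symmetric in the colors, that properly colors all but a vanishing fraction of
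the vertices with $(1+o(1))\,d/\log d$ colors. Its color classes are
asymptotically as dense as the best independent sets that are factors of
i.i.d.\ processes. The same method gives $2$-dependent independent sets of
density much larger than $1/d$, and $3$-dependent matchings that are almost
perfect. In each case a signed measure is made positive by adding very rare
hidden obstacles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T_d$ be the infinite tree in which every vertex has degree $d$, and let
$[q]=\{1,\dots,q\}$. A \emph{partial $q$-coloring} of $\T_d$ is a family
$(X_v)$ of random variables with values in $\{0\}\cup[q]$, indexed by the
vertices, in which neighbors never share a nonzero value. Vertices with value
$0$ are \emph{blank}. A process is \emph{invariant} if its law is preserved by
all automorphisms of the tree. It is \emph{$k$-dependent} if its restrictions
to any two sets at distance greater than $k$ are independent. (Distances
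between edges are measured in the line graph.) The simplest such processes
are the \emph{block factors}, in which $X_v$ is an equivariant function of
i.i.d.\ labels within a bounded distance of $v$.

Holroyd and Liggett constructed $1$-dependent $q$-colorings of $\Z=\T_2$,
symmetric in the colors, for $q=4$ in \cite{HL1} and for all $q\geq4$ in
\cite{HL2}. In \cite{HL1} they also found an obstruction on graphs of higher
degree. Each color class is an independent set, and by results of Shearer
\cite{Sh} and Scott and Sokal \cite{SS}, an invariant $1$-dependent
independent set in $\T_d$ has density at most
\begin{equation}\label{shearer}
\frac{(d-1)^{d-1}}{d^d}\sim\frac1{ed}.
\end{equation}
Thus a $1$-dependent process needs $(e-o(1))d$ colors, even if a vanishing
fraction of the vertices may be left blank. Invariant finitely dependent
colorings of $\T_d$ were later constructed by Tim\'ar \cite{Ti} and by Akbari
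et al.\ \cite{Ak}. Tim\'ar's is $4$-dependent and has $4^{d(d+1)/2}$ colors.

One can beat \eqref{shearer} by letting the range grow with $d$. Local greedy
algorithms give block factors of density $(1-o(1))\log d/d$; see \cite{LW}.
Rahman and Vir\'ag \cite{RV} proved that no factor of an i.i.d.\ process does
asymptotically better. The reciprocal, $d/\log d$, is the bound of Kim
\cite{Ki} and Molloy \cite{Mo} for coloring graphs without short cycles. Our
main result is that range $4$ suffices to reach this threshold, however large
$d$ is.

\begin{Theo}\label{main}
Let $d$ be sufficiently large, and let
$$q=\Bigl\lceil\frac{d}{\log d-12\log\log d}\Bigr\rceil.$$
There is an invariant $4$-dependent partial $q$-coloring of $\T_d$ whose law
is preserved by permutations of $[q]$, and in which each vertex is blank with
probability at most $4/\log d$. It is not a block factor.
\end{Theo}

In particular, each color class is a $4$-dependent independent set of density
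$(1-o(1))\log d/d$. The blank vertices can be filled in with further colors
from an independent copy of Tim\'ar's coloring. The result is an invariant
$4$-dependent proper coloring of the whole tree, almost all of which uses
only $(1+o(1))\,d/\log d$ colors.

The order of magnitude in \eqref{shearer} already fails at range $2$.

\begin{Theo}\label{two}
For all sufficiently large $d$, there is an invariant $2$-dependent
independent set in $\T_d$ of density at least
$$\frac{\log\log d}{9\,d\,\log\log\log d}.$$
\end{Theo}

The method also applies to matchings.

\begin{Theo}\label{match}
For all sufficiently large $d$, there is an invariant $3$-dependent matching
of $\T_d$ in which each vertex is unmatched with probability at most
$12(\log d/d)^{1/3}$.
\end{Theo}

By contrast, Khoury and Schild \cite{KS} showed that a matching of $\T_d$
computed in $r$ rounds of local communication leaves a vertex unmatched with
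probability at least exponentially small in $r$, uniformly in $d$. So for
large $d$ the matching of Theorem~\ref{match} outperforms all block factors
of any given radius, and their bound cannot be deduced from the range of
dependence on the tree.

The proofs use the absence of cycles in an essential way, and say nothing
about $\Z^d$. We also leave open whether the $4$ in Theorem~\ref{main} can be
replaced by $2$ or $3$.

Section 2 describes the three processes. Section 3 reduces their existence to
a positivity statement and proves an elementary inequality. The theorems are
proved in Section 4.

\section{The construction}

A \emph{pattern} is a function $x$ from the vertices to $\{0\}\cup[q]$ whose
support $\supp x=\{v:x_v\neq0\}$ is finite. Write $|x|$ for the size of the
support. We specify a process through its correlation function
$$\rho(x)=\P(X_v=x_v\text{ for all }v\in\supp x).$$
The advantage is that properness and finite dependence can be read off from
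$\rho$. The difficulty is that the other cylinder probabilities, which are
obtained by inclusion--exclusion, may be negative.

Our starting point is Shearer's choice \cite{Sh}, in which
$\rho(x)=\lambda^{|x|}$ for proper $x$, and $\rho(x)=0$ otherwise. To see how
it fails, take one color, and let $t_n$ be the conditional probability that a
vertex has this color given that none of its first $n$ generations of
descendants does. Then
\begin{equation}\label{blowup}
t_0=\lambda,\qquad t_{n+1}=\lambda(1-t_n)^{-(d-1)}.
\end{equation}
When $\lambda$ exceeds \eqref{shearer}, this sequence leaves $[0,1)$.

We will instead take
\begin{equation}\label{rho}
\rho(x)=\lambda^{|x|}\,\P(x\text{ is admissible}),
\end{equation}
where admissibility depends on auxiliary i.i.d.\ variables $(\xi_v)$, which
describe rare obstacles. Given $(\xi_v)$, the measure is still signed. But
the configurations in which \eqref{blowup} starts to grow are exactly those
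in which an obstacle has a very large relative weight, and this stops the
growth.

\subsection*{Colorings}
Put
\begin{gather*}
\ell=\log d,\qquad C=\ell-12\log\ell,\qquad q=\lceil d/C\rceil,\qquad
\delta=1/\ell,\\
\lambda=\frac{1-3\delta}{q},\qquad \eta=d^{-6},\qquad \theta=\ell\lambda,
\qquad m=\lceil\ell^3\rceil,\qquad \tau=\ell^{-8}.
\end{gather*}
The variable $\xi_v$ records the following choices.
\begin{itemize}
\item With probability $\eta$, the vertex $v$ is a \emph{hub of the first
kind}. It chooses a uniform color $a$, and sends the \emph{mark} $a$ to each
neighbor independently with probability $\theta$.
\item With probability $\eta$, it is a \emph{hub of the second kind}. It
chooses a uniform set of $m$ colors, and \emph{bans} them.
\item With probability $1-2\eta$, it is \emph{ordinary}, and chooses nothing.
\end{itemize}
In addition, every vertex bans each color that it receives as a mark. A
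pattern $x$ is \emph{admissible} if it is proper and, for every
$v\in\supp x$, the vertex $v$ is ordinary, receives no mark, and has no
neighbor that bans $x_v$.

The condition at $v$ involves only the $\xi_u$ within distance $2$ of $v$. It
holds whenever these $d^2+1$ vertices are ordinary. Hence, once the process
is known to exist, we will have for every color $a$ and all $u\neq v$,
\begin{equation}\label{marginals}
\lambda(1-3d^{-4})\leq\P(X_v=a)\leq\lambda,\qquad
\P(X_u=X_v=a)\leq\lambda^2.
\end{equation}

In the other two constructions $q=1$, so patterns are finite sets. The
parameters take new values, which will be used only in the proofs of
Theorems~\ref{two} and~\ref{match} respectively.

\subsection*{Independent sets}
Put
$$Y=\frac{\log\log d}{3\log\log\log d},\qquad\lambda=\frac Yd,\qquad
\eta=\frac1d.$$
Each vertex is a hub with probability $\eta$. A set of vertices is admissible
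if it is independent, and none of its members is a hub or is adjacent to one.

\subsection*{Matchings}
Put
$$\delta=\Bigl(\frac{3\log d}{d}\Bigr)^{1/3},\qquad
\lambda=\frac{1-7\delta}{d},\qquad\eta=d^{-2},\qquad\theta=\delta^2.$$
Each vertex is a hub with probability $\eta$, and a hub marks each neighbor
independently with probability $\theta$. Patterns are now sets of edges. Such
a set is admissible if it is a matching, and none of its endpoints is a hub
or is marked.

\section{Preliminary results}

The first result applies to all three constructions. The word \emph{site}
means a vertex, or an edge in the case of matchings. Let $F$ be a finite set
of sites and let $y\in(\{0\}\cup[q])^F$. Call $v$ \emph{prescribed} if
$v\in F$ and $y_v\neq0$, and \emph{free} otherwise. For free $v$, let
$\lambda_v=\lambda\one[v\in F]$. Define weights by setting, for $a\in[q]$,
\begin{align*}
w_v(0)&=0, & w_v(a)&=\lambda\one[a=y_v] &&\text{if $v$ is prescribed};\\
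w_v(0)&=1, & w_v(a)&=-\lambda_v &&\text{if $v$ is free}.
\end{align*}
Inclusion--exclusion applied to \eqref{rho} leads to
\begin{equation}\label{Pdef}
P(y)=\E\sum_{x:\ \supp x\subseteq F}\one[x\text{ is admissible}]\prod_vw_v(x_v).
\end{equation}

\begin{Prop}\label{exist}
Suppose that $P(y)\geq0$ for all $F$ and $y$. Then there is a process, unique
in law, with correlation function $\rho$. Its law has all the symmetries of
$\rho$. It is $k$-dependent provided $\rho(x+x')=\rho(x)\rho(x')$ whenever
the supports of $x$ and $x'$ are at distance greater than $k$.
\end{Prop}

\begin{proof}
Fix $v\in F$, and sum over the $q+1$ values of $y_v$. The sum of the weights
$w_v(0)$ is $1$, and the sum of the weights $w_v(a)$ is $\lambda-\lambda=0$.
These are the weights of a site outside $F$. So the functions \eqref{Pdef}
are consistent, and $P=1$ when $F$ is empty. Kolmogorov's theorem gives a
process with these cylinder probabilities. Taking all sites of $F$ to be
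prescribed shows that its correlation function is $\rho$. The other claims
follow because the indicators of the events $\{X=x\text{ on }\supp x\}$, with
$\supp x\subseteq F$, span all functions of $(X_v:v\in F)$.
\end{proof}

The next inequality uses the parameters of the coloring. The three terms on
its left side will be the contributions of an ordinary vertex and of the two
kinds of hub. The first kind takes over when a single $s(a)$ is too large,
and the second kind when the sum of the $e^{s(a)}$ is too large. Here and
later we use the bounds
$$\log(1+z)\geq z(1-z)\quad(z\geq0),\qquad
\log(1-z)\geq-\frac z{1-z}\quad(0\leq z<1).$$

\begin{Prop}\label{ineq}
Let $d$ be sufficiently large. Suppose that $t_c(a)\in[0,\tau]$ for $a\in[q]$
and for $c$ in a finite index set. Let $A\subseteq[q]$ be nonempty, let
$b\in[q]$, and put $s(a)=\sum_ct_c(a)$ and $s=\max_{a\in A}s(a)$. Then
\begin{multline}\label{key}
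(1-2\eta)+\frac\eta q(1-\theta)^d\max_{a\in A}\prod_c\bigl(1+\ell\,t_c(a)\bigr)\\
+\eta\binom qm^{-1}\sum_{\substack{B\subseteq A\setminus\{b\}\\|B|=m}}
\prod_c\Bigl(1+\sum_{a\in B}t_c(a)\Bigr)
\ \geq\ \lambda\sum_{a\in A}e^{s(a)}+\frac{\lambda e^s}\tau.
\end{multline}
\end{Prop}

\begin{proof}
Write $\Sigma=\lambda\sum_{a\in A}e^{s(a)}$. Since $\lambda q\leq1$ and
$\lambda\leq\tau$, the right side of \eqref{key} is at most $2e^s$. We show
that one of the three terms on the left is always sufficient by itself. Note
that $C+10\leq\ell$, that $\lambda d\leq C$, and that $1/d\leq1/q\leq\ell/d$.

Suppose first that $s\geq C+10$. Since $\theta d\leq\ell C$ and
$\theta\leq\ell^2/d$, we have $\theta d/(1-\theta)\leq\ell C+1$. Also
$\ell(1-\ell\tau)\geq\ell-\frac12$. So the logarithm of the second term is at
least
\begin{align*}
-7\ell-\ell C-1+(\ell-\tfrac12)s
&\geq s-7\ell-\ell C-1+(\ell-\tfrac32)(C+10)\\
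&\geq s+\tfrac32\ell-1.
\end{align*}
That term therefore exceeds $2e^s$.

Now suppose that $s<C+10$. Then $e^s/q\leq e^{10}\ell^{-11}$, so
\begin{equation}\label{small}
\frac{\lambda e^s}\tau\leq\frac\delta2\qquad\text{and}\qquad
\frac{me^s}q\leq\delta.
\end{equation}
If $\Sigma\leq1-\delta$, the right side of \eqref{key} is at most
$1-\delta/2$, which is less than the first term.

It remains to consider $s<C+10$ and $\Sigma>1-\delta$. If $B\subseteq A$ has
size $m$, then
$$\prod_c\Bigl(1+\sum_{a\in B}t_c(a)\Bigr)
\geq\exp\Bigl((1-m\tau)\sum_{a\in B}s(a)\Bigr)
\geq e^{-1}\prod_{a\in B}e^{s(a)},$$
because $m^2\tau s\leq1$. Choose the elements of $B$ one at a time. At each
step at most $m$ colors of $A$ are excluded, including $b$. Using
$m!\binom qm\leq q^m$ and \eqref{small}, we obtain
$$\binom qm^{-1}\sum_{\substack{B\subseteq A\setminus\{b\}\\|B|=m}}
\prod_{a\in B}e^{s(a)}
\geq\Bigl(\frac\Sigma{\lambda q}-\frac{me^s}q\Bigr)^m
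\geq\Bigl(\frac{1-\delta}{1-3\delta}-\delta\Bigr)^m\geq(1+\delta)^m.$$
So the third term is at least $\exp(\ell^2/2-6\ell-1)\geq2d\geq2e^s$.
\end{proof}

\section{Proofs of the main results}

In each case the main task is to show that \eqref{Pdef} is nonnegative. Fix
$F$ and $y$, and let $\Lambda$ be a finite subtree that contains all vertices
within distance $2$ of $F$ (of its endpoints, for matchings). Root $\Lambda$
at a vertex $o$ that has a neighbor outside $\Lambda$, and regard one such
neighbor as the parent of $o$. Each vertex then has at most $d-1$ children in
$\Lambda$. When a vertex $u$ is under discussion, sums and products over $c$
run over its children.

Let $\Lambda_u$ be the subtree consisting of $u$ and its descendants in
$\Lambda$. A \emph{state} of $\Lambda_u$ consists of values of
$(\xi_v:v\in\Lambda_u)$, together with a pattern $x$ on $\Lambda_u$ that is
admissible when everything outside $\Lambda_u$ is ignored. Its \emph{weight}
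is the probability of these values of $\xi$, multiplied by the product of the
$w_v(x_v)$ over the sites of $\Lambda_u$. We write $\langle E\rangle_u$ for
the total weight of the states that satisfy a condition $E$. By the choice of
$\Lambda$, the quantity $P(y)$ is the total weight of all states of
$\Lambda_o$.

\begin{proof}[Proof of Theorem~\ref{main}]
Call a vertex \emph{silent} if it sends no mark to its parent. Call a
condition \emph{local at $u$} if it depends only on $\xi_u$ and on the marks
that $u$ receives from its children. For $a\in[q]$ and $B\subseteq[q]$, put
\begin{align*}
W_u(B)&=\langle u\text{ is silent},\ x_u\notin B\rangle_u,\\
V_u(a)&=\langle u\text{ is silent},\ x_u\neq a,\ u\text{ does not ban }a\rangle_u,\\
R_u(a)&=(1-2\eta)\prod_cV_c(a).
\end{align*}
The definition of admissibility gives
\begin{equation}\label{colored}
\langle x_u=a\rangle_u=w_u(a)R_u(a).
\end{equation}
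In the states counted here, $u$ is silent and bans nothing.

We will prove the following statements by induction, working from the leaves
to the root.
\begin{enumerate}
\item[(i)] If $E$ is local at $u$ and $B\subseteq[q]$, then
$$\langle E,\ x_u=0,\ x_c\notin B\text{ for every child }c\rangle_u\geq0.$$
\item[(ii)] $W_u(B)\geq0$ and $0\leq V_u(a)\leq W_u(\{a\})$ for all $B$ and $a$.
\item[(iii)] If $u$ is free, then $0\leq\lambda R_u(a)\leq\tau W_u(\emptyset)$
for all $a$.
\end{enumerate}
Assume that they hold at all proper descendants of $u$. In particular,
$R_u(a)\geq0$ by (ii) for the children.

For (i), it is enough to consider a condition $E$ that specifies $\xi_u$ and
the mark, if any, sent to $u$ by each child. This determines the set $B'$ of
colors banned by $u$. The weight in question is $w_u(0)$ times the
probability of the value of $\xi_u$, times one factor for each child $c$. If
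no mark passes between $u$ and $c$, the factor is $W_c(B\cup B')$, which is
nonnegative by (ii). Otherwise $c$ is a hub or is marked, so $x_c=0$. The
remaining requirements on $\Lambda_c$ are then a condition local at $c$ and,
if $u$ sends $c$ the mark $a$, that no child of $c$ has color $a$. This
factor is nonnegative by (i) for $c$. So (i) holds for $u$.

A vertex that bans a color is blank. Hence $W_u(\{a\})-V_u(a)$ is a weight of
the kind in (i), and is nonnegative. If $u$ is prescribed, the rest of (ii)
follows from \eqref{colored}, since blank states have weight zero and
$w_u(a)\geq0$.

Suppose then that $u$ is free, and for $b\in[q]$ put
$$O(b)=\langle u\text{ is silent},\ x_u=0,\ u\text{ does not ban }b\rangle_u.$$
By (i) and \eqref{colored}, both $V_u(b)$ and all the $W_u(B)$ are at least
$O(b)-\lambda\sum_aR_u(a)$. So (ii) and (iii) will follow once we show that
\begin{equation}\label{goal}
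O(b)\geq\lambda\sum_{a\in[q]}R_u(a)+\frac\lambda\tau\max_{a\in[q]}R_u(a),
\qquad b\in[q].
\end{equation}

Let $\Pi=\prod_cW_c(\emptyset)$. By \eqref{colored},
\begin{equation}\label{Wc}
W_c(B)=
\begin{cases}
W_c(\emptyset)+\lambda_c\sum_{a\in B}R_c(a)&\text{if $c$ is free},\\
W_c(\emptyset)\,\one[y_c\notin B]&\text{if $c$ is prescribed}.
\end{cases}
\end{equation}
If $W_c(\emptyset)=0$ for some $c$, then \eqref{Wc}, (iii) and (ii) show that
$V_c(a)=0$ for all $a$. In that case $R_u$ vanishes, and \eqref{goal} follows
from (i). We may therefore assume that $\Pi>0$. Put
$$t_c(a)=\frac{\lambda_cR_c(a)}{W_c(\emptyset)}\quad\text{for free }c,\qquad
t_c(a)=0\quad\text{for prescribed }c.$$
These numbers lie in $[0,\tau]$ by (iii). Let $s(a)=\sum_ct_c(a)$, and let
$A$ be the set of colors that are not prescribed at any child. Then
\eqref{Wc} gives
\begin{equation}\label{product}
\prod_cW_c(B)=\Pi\,\one[B\subseteq A]\prod_c\Bigl(1+\sum_{a\in B}t_c(a)\Bigr).
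\end{equation}
Taking $B=\{a\}$ and using (ii), we find that
\begin{equation}\label{Rbound}
R_u(a)\leq\Pi\,e^{s(a)}\,\one[a\in A].
\end{equation}
In particular, we may assume that $A$ is nonempty.

By (i), discarding any local possibilities for $u$ can only decrease $O(b)$.
We keep the following three, in all of which every child is silent.

\emph{$u$ is ordinary.} The contribution is $(1-2\eta)\Pi$.

\emph{$u$ is a silent hub of the first kind.} Then $u$ bans nothing. If its
chosen color is $a$, the contribution is
\begin{equation}\label{first}
\frac\eta q(1-\theta)\prod_c\bigl[(1-\theta)W_c(\emptyset)+\theta G_c(a)\bigr],
\end{equation}
where
$$G_c(a)=\langle c\text{ is silent},\ x_c=0,\
\text{no child of $c$ has color }a\rangle_c\geq0.$$
If $c$ is free, we can use (i) at $c$ to keep only the states in which $c$ is
ordinary and its children $g$ are silent. Together with (ii), this gives
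$$G_c(a)\geq(1-2\eta)\prod_gW_g(\{a\})\geq R_c(a).$$
Since $\theta=\ell\lambda$, it follows that
$\theta G_c(a)\geq\ell\,t_c(a)W_c(\emptyset)$ for every child $c$. There are
at most $d-1$ children, so \eqref{first} is at least
$$\Pi\,\frac\eta q(1-\theta)^d\prod_c\bigl(1+\ell\,t_c(a)\bigr).$$

\emph{$u$ is a hub of the second kind, with chosen set
$B\subseteq A\setminus\{b\}$.} The contribution is $\eta\binom qm^{-1}$ times
\eqref{product}.

Adding these, we see that $O(b)/\Pi$ is at least the left side of
\eqref{key}. Proposition~\ref{ineq} and \eqref{Rbound} now give \eqref{goal},
and the induction is complete.

At the root, $P(y)$ is the sum of $W_o(\emptyset)$ and the weight of the
states in which $o$ is not silent. These are nonnegative by (ii) and (i)
respectively. So Proposition~\ref{exist} provides a process $X$. It is a
partial coloring because $\rho$ vanishes on improper patterns, and it has the
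required symmetries because $\rho$ does. Admissibility of $x$ depends only on
the $\xi_v$ within distance $2$ of $\supp x$. Therefore $\rho$ factorizes over
supports at distance greater than $4$, and $X$ is $4$-dependent. By
\eqref{marginals},
$$\P(X_v=0)\leq1-(1-3\delta)(1-3d^{-4})\leq\frac4{\log d}.$$

Finally, let $I_v=\one[X_v=1]$ and $p=\E I_v$, and fix a vertex $u$. The
covariance of $I_u$ and $I_v$ is $-p^2$ for each of the $d$ neighbors $v$. By
\eqref{marginals} it is at most $6\lambda^2d^{-4}$ for each of the fewer than
$d^4$ vertices at distance $2$, $3$ or $4$, and it vanishes at greater
distances. Since $p\sim\lambda$ and $dp\to\infty$,
$$\sum_v\Cov(I_u,I_v)\leq p-dp^2+6\lambda^2<0.$$
If $X$ were a block factor, we could apply its rule on a finite $d$-regular
graph of sufficiently large girth. The variance of the number of vertices of
color $1$ would be the above sum times the number of vertices, which is
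impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $H_u$ be the total weight of the states of $\Lambda_u$ in which $u$ is a
hub, and $K_u$ that of the states in which $u$ is blank and not a hub. The
remaining states have total weight $w_u(1)R_u$, and
\begin{align*}
H_u&=w_u(0)\,\eta\prod_c(H_c+K_c),\\
K_u&=w_u(0)(1-\eta)\prod_c\bigl(H_c+K_c+w_c(1)R_c\bigr),\\
R_u&=(1-\eta)\prod_cK_c.
\end{align*}
Let $Z=Y^{2Y+1}$. Then $Z\leq(\log d)^{2/3+o(1)}$, so
$\lambda e^{2Z}\leq1/2$ for large $d$. We claim that $H_u,K_u,R_u\geq0$, and
that for free $u$,
\begin{equation}\label{twoclaim}
\lambda R_u\leq YH_u,\qquad\lambda R_u\leq\tfrac12K_u,\qquad
\lambda R_u\leq\max\{H_u,\ ZK_u/d\}.
\end{equation}

Assume this for the children of $u$. Then all factors in the three products
are nonnegative. To prove \eqref{twoclaim}, we may suppose that $u$ is free
and $R_u>0$. Then every $K_c$ is positive, so every child is free. Put
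$$h_c=\frac{H_c}{H_c+K_c},\qquad t_c=\frac{\lambda_cR_c}{H_c+K_c}.$$
The induction hypothesis gives $t_c\leq Yh_c$, $t_c\leq1/2$ and
$t_c\leq\max\{h_c,Z/d\}$. The recursion becomes
$$\frac{\lambda R_u}{H_u}=Y(1-\eta)\prod_c(1-h_c),\qquad
\frac{\lambda R_u}{K_u}=\lambda\prod_c\frac{1-h_c}{1-t_c}.$$
The first inequality in \eqref{twoclaim} is now clear. In the last product, a
factor is at most $1$ if $t_c\leq h_c$, and at most $e^{2t_c}\leq e^{2Z/d}$
otherwise. So $\lambda R_u/K_u\leq\lambda e^{2Z}\leq1/2$, which is the second
inequality. For the third, suppose that $\lambda R_u>H_u$. Then
$\prod_c(1-h_c)>1/Y$, so $\sum_ch_c<\log Y$ and $\sum_ct_c<Y\log Y$.
Therefore
$$\frac{\lambda R_u}{K_u}\leq\lambda\exp\Bigl(2\sum_ct_c\Bigr)\leq\frac Zd.$$

This proves the claim, and hence $P(y)=H_o+K_o+w_o(1)R_o\geq0$. Admissibility
of a set depends only on the hubs within distance $1$ of it, so
Proposition~\ref{exist} gives an invariant $2$-dependent independent set. Its
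density is $\lambda(1-1/d)^{d+1}$, which is at least $Y/(3d)$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{match}]
Say that $u$ is \emph{exposed} in a state of $\Lambda_u$ if the pattern
contains no edge from $u$ to a child. Put
\begin{align*}
H_u&=\langle u\text{ is a hub}\rangle_u,\\
U_u&=\langle u\text{ is not a hub}\rangle_u,\\
G_u&=\langle u\text{ is not a hub, and is exposed}\rangle_u,\\
K_u&=\langle u\text{ is not a hub, is exposed, and is marked by no child}\rangle_u,
\end{align*}
and $M_u=(1-\theta)H_u+U_u$. Thus $M_u$ is the weight of the states in which
$u$ does not mark its parent. Write $w_c$ for the weight function of the edge
joining $u$ to its child $c$. Then
\begin{align*}
H_u&=\eta\prod_cw_c(0)\bigl[(1-\theta)(H_c+U_c)+\theta(H_c+G_c)\bigr],\\
G_u&=(1-\eta)\prod_cw_c(0)(H_c+U_c),\\
K_u&=(1-\eta)\prod_cw_c(0)M_c,\\
U_u&=G_u+(1-\eta)\sum_cw_c(1)K_c\prod_{c'\neq c}w_{c'}(0)M_{c'}.
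\end{align*}
The quantity $U_u$ can be negative, but we claim that
\begin{equation}\label{matchclaim}
H_u\geq0,\qquad0\leq K_u\leq G_u,\qquad U_u+\tfrac12H_u\geq\delta G_u.
\end{equation}
Take $d$ large enough that $2/d\leq\delta\leq1/8$, and assume
\eqref{matchclaim} for the children of $u$. Then
\begin{equation}\label{Mbound}
H_c+U_c\geq M_c\geq\delta G_c+\tfrac14H_c\geq0,
\end{equation}
which gives the first two parts of \eqref{matchclaim} for $u$.

We turn to the third part. If some edge from $u$ to a child is prescribed,
then $H_u=G_u=0$. Only a prescribed edge can then contribute to the sum in
$U_u$, so $U_u\geq0$. If $M_c=0$ for some $c$, then $H_c=G_c=K_c=U_c=0$ by
\eqref{Mbound}, and all four quantities vanish at $u$ as well. So suppose
that all edges to children are free and all $M_c$ are positive. Then $G_u>0$.
Put $\sigma_c=G_c/M_c\in[0,1/\delta]$ and $\sigma=\sum_c\sigma_c$. Since
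$K_c\leq G_c$ and $K_u\leq G_u$,
$$U_u\geq G_u(1-\lambda\sigma).$$
This is sufficient if $\lambda\sigma\leq1-\delta$.

Otherwise $\sigma\geq(1+6\delta)d$, and we use the hub. By \eqref{Mbound},
$H_c+U_c=M_c+\theta H_c\leq(1+4\theta)M_c$. Therefore
$$\frac{H_u}{G_u}\geq\eta\prod_c\Bigl(1-\theta+\frac{\theta G_c}{H_c+U_c}\Bigr)
\geq\eta(1-\theta)^d\prod_c\bigl(1+\theta(1-4\theta)\sigma_c\bigr).$$
Since $\theta\sigma_c\leq\delta$, the logarithm of the last product is at
least $\theta(1-2\delta)\sigma$. Also
$\log(1-\theta)\geq-\theta(1+\delta)$. It follows that
$$\frac{H_u}{G_u}\geq
\eta\exp\Bigl(\theta d\bigl[(1-2\delta)(1+6\delta)-(1+\delta)\bigr]\Bigr)
\geq\eta\,e^{\delta^3d}=d.$$
On the other hand, $\lambda\sigma\leq1/\delta\leq d/2$. Hence
$U_u+\frac12H_u\geq G_u$, and \eqref{matchclaim} is proved.

We conclude that $P(y)=H_o+U_o\geq0$, so Proposition~\ref{exist} gives an
invariant matching. If two sets of edges are at distance greater than $3$ in
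the line graph, their endpoints are at distance at least $3$ in the tree, and
their admissibility depends on disjoint sets of the $\xi_v$. So the matching
is $3$-dependent. A single edge is admissible if there is no hub among the
$2d$ vertices within distance $1$ of its endpoints. A vertex is therefore
unmatched with probability at most
$$1-d\lambda(1-2d\eta)\leq7\delta+\frac2d\leq8\delta
\leq12\Bigl(\frac{\log d}d\Bigr)^{1/3}.\qedhere$$
\end{proof}

\end{document}
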